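\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\ga{\mathfrak{a}}
\def\gg{\mathfrak{g}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\osp{\mathfrak{osp}}
\def\Com{\operatorname{Com}}
\def\Vir{\operatorname{Vir}}
\def\sdim{\operatorname{sdim}}
\def\str{\operatorname{str}}
\def\bra{\langle}
\def\ket{\rangle}

\begin{document}
\pagestyle{plain}

\title{Cosets of $\cW$-superalgebras of types $G(3)$ and $F(4)$ and Feigin-Frenkel duality}
\author{Claude}
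\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\cW$-superalgebras of $G(3)$ and $F(4)$ attached to the principal nilpotent elements of $G_2$ and $\so_7$ contain affine subalgebras of types $\sl_2$ and $\osp_{1|2}$. We prove that at generic level, their affine cosets are isomorphic to the affine cosets of the $\cW$-algebras of $G_2$ at a short root vector and of $\sp_6$ at Jordan type $(3,3)$. This extends Feigin-Frenkel duality to the two basic classical Lie superalgebras which the known dualities leave out. We also reconstruct both $\cW$-superalgebras from their purely even duals.
\end{abstract}

\maketitle

\section{Introduction}
One of the fundamental facts about $\cW$-algebras is Feigin-Frenkel duality \cite{FF}. It identifies the principal $\cW$-algebra of a simple Lie algebra $\gg$ at level $k$ with that of its Langlands dual at level $\ell$, where
$$r(k+h^{\vee})(\ell+{}^Lh^{\vee})=1$$
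and $r$ is the lacing number. It is a natural problem to find the corresponding statement for every basic classical Lie superalgebra.

For $\osp_{1|2n}$ the duality keeps its form \cite{Ge}. In general one must pass to the {\it coset} of an affine subalgebra, and the dual object is a coset of a nonprincipal $\cW$-algebra. For $\sl_{n|1}$ and $\osp_{2|2n}$ this was proven by Creutzig, Genra and Nakatsuka \cite{CGN}. For the general linear and orthosymplectic series it was conjectured by Gaiotto and Rap\v{c}\'ak \cite{GR} and proven at generic level by Creutzig and Linshaw \cite{CLI,CLII}. Recent extensions within these series can be found in \cite{CDS,CKLSS}. For $D(2,1;\alpha)$, Feigin and Semikhatov found that the dual is the diagonal coset of $\sl_2\oplus\sl_2$ \cite{FS}.

This leaves $G(3)$ and $F(4)$. Geometry suggests what their duals should be. Gaiotto's conjectures, in the form given by Braverman, Finkelberg and Travkin \cite{BFT}, pair $G(3)$ with the short root orbit of $G_2$, and $F(4)$ with the orbit of Jordan type $(3,3)$ in $\sp_6$; see also \cite{FTY,FU}. To our knowledge, no vertex algebra duality has been established in either case. The method of \cite{CLI,CLII} is not available here. It realizes both cosets as quotients of a universal $\cW_{\infty}$-algebra generated in weights at most $4$, whereas our cosets have no fields beyond the Virasoro algebra until weight $6$.

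In this paper we prove both dualities. Let $f$ be a principal nilpotent element of $G_2\subset G(3)$ or of $\so_7\subset F(4)$, and normalize the bilinear form so that the long roots of this subalgebra have square length $2$. We call a level {\it generic} if it lies outside a certain countable set. Below, $V(\ga)$ denotes the affine subalgebra generated by the fields of weight one.

\begin{thm}\label{thm:main} For generic $k$ there are isomorphisms of vertex algebras
$$\Com\big(V(\sl_2),\cW^k(G(3),f)\big)\cong \Com\big(V(\sl_2),\cW^{\ell}(G_2,f_{\rm short})\big),$$
where $3(k+2)(\ell+4)=1$, and
$$\Com\big(V(\osp_{1|2}),\cW^k(F(4),f)\big)\cong \Com\big(V(\sl_2),\cW^{\ell}(\sp_6,f_{3,3})\big),$$
where $2(k+3)(\ell+4)=1$.
\end{thm}

The strategy comes from the work of Arakawa, Creutzig and Linshaw on the Bershadsky-Polyakov algebra \cite{ACL}. They do not compute the coset. Instead they glue modules of the expected answer to modules of a lattice vertex algebra, and show that the Jacobi identity forces the resulting extension to have the operator products of the $\cW$-algebra. We do the same with $\sl_2$ or $\osp_{1|2}$ in place of the lattice.

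In Section \ref{sect:algebras} we describe the four $\cW$-algebras, and in Section \ref{sect:character} we compare their characters. The main work is in Section \ref{sect:unique}. There we show that each $\cW$-superalgebra is determined by its affine level, central charge and character, once one two-point function is known to be nonzero. Results of this kind were obtained for minimal and hook-type $\cW$-algebras in \cite{ACKL,CLI,CLII}. We impose the Jacobi identity through the poles and decay of correlation functions, in the manner of \cite{Z}, and this avoids computing any structure constants.

In Section \ref{sect:duality} we construct the extension. The gluing is the convolution operation of \cite{CG,FG}, which was used for hook-type $\cW$-algebras in \cite{CLNS}. It requires a kernel vertex algebra $\cK$, and the two that we need were constructed in \cite{CG,CGL}. We obtain the following stronger form of Theorem \ref{thm:main}.

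\begin{thm}\label{thm:convolution} Let $\cA$ be one of the two $\cW$-superalgebras in Theorem \ref{thm:main}, and let $\cB$ be its dual $\cW$-algebra. For generic $k$,
$$\cA\cong H^{{\rm rel},0}(\sl_2,\cB\otimes\cK)$$
as vertex superalgebras. Moreover, the multiplicity spaces of the affine subalgebras in $\cA$ and $\cB$ are isomorphic as modules over the common coset.
\end{thm}

As in \cite{CLI,CLII}, these are statements at generic level. We do not determine the excluded levels, and we make no claim about the geometric conjectures.

\section{Vertex algebras}\label{sect:VOA}
All vertex algebras are allowed to be super. They are conformal, with finite-dimensional weight spaces $\cV_w$ for $w\in\frac12\Z_{\geq0}$, with $\cV_0=\C\one$, and with $\cV_1$ consisting of quasi-primary vectors. Such an algebra has a unique invariant bilinear form with $(\one,\one)=1$, and its radical is the maximal graded ideal \cite{Li}.

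The {\it correlation function} $\bra a^1(z_1)\cdots a^r(z_r)\ket$ is the coefficient of $\one$ in $a^1(z_1)\cdots a^r(z_r)\one$. Write $z_{ij}=z_i-z_j$. We use the following standard facts.
\begin{enumerate}
\item[(C1)] Correlation functions are rational and supersymmetric. Their only poles are along $z_{ij}=0$, where the polar part is given by the operator product expansion (OPE). If all $a^i$ are quasi-primary, the function is M\"obius covariant, and it is $O(z_i^{-2\,{\rm wt}(a^i)})$ as $z_i\to\infty$.
\item[(C2)] Suppose that some vectors are given as words in the modes of quasi-primary fields, applied to $\one$. Then their correlation functions and pairings are obtained from correlation functions of the letters, by rules independent of $\cV$.
\item[(C3)] (Ward identities.) In a correlation function of affine currents, Virasoro fields, and fields which are primary for both, the currents and Virasoro fields can be eliminated. The rules depend only on the level, the central charge, and the highest weights.
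\end{enumerate}

Let $\ga$ be $\sl_2$ or $\osp_{1|2}$. It is convenient to label its affine vertex algebra $V^{\kappa}(\ga)$ by the {\it shifted} level $\kappa$. This is the level of the $\sl_2$ currents plus $2$ or $3/2$, respectively. The Sugawara central charge is $3-6/\kappa$ or $1-3/(2\kappa)$.

Let $M^{\kappa}(E)$ be the Weyl module induced from a finite-dimensional simple $\ga$-module $E$. For irrational $\kappa$ it is simple, and any $\cV\supset V^{\kappa}(\ga)$ with primary currents decomposes as
\begin{equation}\label{decomp}\cV=\bigoplus_E M^{\kappa}(E)\otimes \cC_E .\end{equation}
The multiplicity space of the trivial module is $\Com(V^{\kappa}(\ga),\cV)$. We call the elements of $E\otimes\cC_E$ the {\it top vectors of type $E$}.

\section{The four $\cW$-algebras}\label{sect:algebras}
We treat the two cases together, calling them (G) and (F). Their data are as follows.
$$\begin{array}{c|cccccccc}
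 & \gg & h^{\vee} & S & \ga & \gg' & f' & r & w\\ \hline
{\rm (G)} & G(3) & 2 & \C^{0|2} & \sl_2 & G_2 & f_{\rm short} & 3 & 5/2\\
{\rm (F)} & F(4) & 3 & \C^{1|2} & \osp_{1|2} & \sp_6 & f_{3,3} & 2 & 3
\end{array}$$
Here $S$ carries an even supersymmetric form $(\ ,\ )$, and $\ga=\osp(S)$. Set
$$\ell+4=\psi,\qquad k+h^{\vee}=\frac{1}{r\psi},\qquad \cA=\cW^k(\gg,f),\qquad \cB=\cW^{\ell}(\gg',f').$$

For $n\geq0$, let $E_n$ be the simple $\ga$-module, and $E_n'$ the simple $\sl_2$-module, of dimension $n+1$ in case (G) and $2n+1$ in case (F). Thus $E_1=S$ and $E_2=\ga$. In a suitable variable $z$, both $E_n$ and $E'_n$ have the character
$$\chi_n=z^n+z^{n-2}+\cdots+z^{-n}\quad{\rm (G)},\qquad \chi_n=z^n+z^{n-1}+\cdots+z^{-n}\quad{\rm (F)}.$$
We have $S\otimes S=E_0\oplus E_2$ in case (G), and $S\otimes S=E_0\oplus E_1\oplus E_2$ in case (F). In both cases $E_2$ is the super exterior square.

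Let $R_d$ be the $d$-dimensional simple module for the $\sl_2$-triple through $f$ or $f'$. Under this triple and its centralizer,
$$\gg=\ga\oplus R_3\oplus R_{11}\oplus (S\otimes R_7),\qquad \gg'=\sl_2\oplus R_3\oplus (E_1'\otimes R_{2w-1}).$$
For $F(4)$ we have used that the spin module of $\so_7$ restricts to $R_1\oplus R_7$. By \cite{KW}, the two algebras are freely generated as follows.
\begin{itemize}
\item $\cA$ is generated by the currents of $\ga$, even fields of weights $2$ and $6$, and a copy of $S$ in weight $4$.
\item $\cB$ is generated by the currents of $\sl_2$, a field of weight $2$, and an even copy of $E_1'$ in weight $w$.
\end{itemize}
Both are simple for generic $\psi$ \cite[\S3]{CLI}.

We need their levels and central charges. Let $\gg=\bigoplus_j\gg_j$ be the Dynkin grading, with grading element $x$, and let $\str_j$ be the supertrace form of $\gg_j$. By \cite{KRW,KW}, the currents have the form $k(\ |\ )+\frac12(\str_{\gg}-\str_0-\str_{1/2})$, and the central charge is
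$$\frac{k\sdim\gg}{k+h^{\vee}}-12k(x|x)-\sum_{j>0}(12j^2-12j+2)\sdim\gg_j-\frac12\sdim\gg_{1/2}.$$
The same formulas apply to $\gg'$. In the next table, each form is restricted to the centralizing $\sl_2$ and given as a multiple of its trace form.
$$\begin{array}{c|cccc|c|c}
 & (\ |\ ) & \str_{\gg} & \str_0 & \str_{1/2} & \text{level} & \text{central charge}\\ \hline
G(3) & -3/4 & -3 & 3 & 0 & -3k/4-3 & 51-18\psi-56/\psi\\
G_2 & 1 & 8 & 4 & 1 & \ell+3/2 & 63-18\psi-56/\psi\\
F(4) & -2/3 & -4 & 2 & 0 & -2k/3-3 & 122-48\psi-84/\psi\\
\sp_6 & 3 & 24 & 8 & 0 & 3\ell+8 & 127-48\psi-84/\psi
\end{array}$$
The shifted levels $\kappa$ in $\cA$ and $\kappa'$ in $\cB$ are therefore
\begin{equation}\label{levels}
\begin{aligned}
&{\rm (G)} & \kappa&=\frac{2\psi-1}{4\psi}, & \kappa'&=\psi-\frac12, & \frac1{\kappa}-\frac1{\kappa'}&=2,\\
&{\rm (F)} & \kappa&=\frac{3\psi-2}{6\psi}, & \kappa'&=3\psi-2, & \frac1{2\kappa}-\frac2{\kappa'}&=1.
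\end{aligned}
\end{equation}
Subtracting the Sugawara central charges gives

\begin{lemma}\label{lem:c} The affine cosets of $\cA$ and $\cB$ have the same central charge $c$. In cases {\rm (G)} and {\rm (F)} it is, respectively,
$$-\frac{2(\psi-2)(3\psi-2)(6\psi-7)}{\psi(2\psi-1)},\qquad -\frac{2(3\psi-4)(4\psi-3)(6\psi-7)}{\psi(3\psi-2)}.$$
\end{lemma}

Let $\Delta_n$ and $\Delta_n'$ be the lowest Sugawara weights of $M^{\kappa}(E_n)$ and $M^{\kappa'}(E'_n)$. They equal $\frac{n(n+2)}{4\kappa}$ and $\frac{n(n+2)}{4\kappa'}$ in case (G), and $\frac{n(n+1)}{4\kappa}$ and $\frac{n(n+1)}{\kappa'}$ in case (F). By \eqref{levels},
\begin{equation}\label{dn} d_n:=\Delta_n-\Delta'_n=\frac{n(n+2)}2\quad{\rm (G)},\qquad d_n=\frac{n(n+1)}2\quad{\rm (F)}.\end{equation}

Put $h=4-\Delta_1$. As $\psi\to0$ we have $c\to\infty$ and $h\to4$, while each zero $h_{i,j}(c)$ of the Kac determinant either diverges or has a nonpositive limit. So for generic $\psi$, the Virasoro vertex algebra $\Vir^c$ and its Verma module $M(c,h)$ are simple, and $h\neq0$. From now on $\psi$ is generic. In particular $\kappa$ and $\kappa'$ are irrational.

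\section{A character identity}\label{sect:character}
For $\cV$ as in \eqref{decomp}, define $m_n^{\cV}(q)$ by requiring that the top vectors of type $E_n$ have the character $\chi_n\,m_n^{\cV}(q)$, where $q$ records the conformal weight in $\cV$. For $\cB$ we use $E'_n$. Then $\sum_n\chi_nm^{\cV}_n$ is the character of $\cV$ divided by that of the affine subalgebra.

Write $(y)_{\infty}=\prod_{i\geq0}(1-yq^i)$. The free generators of $\cA$ show that
\begin{equation}\label{lowweight}
\sum_n\chi_nm_n^{\cA}=\frac{1+\chi_1(q^4+q^5+q^6)+q^6+O(q^7)}{(q^2)_{\infty}},\qquad m_2^{\cA}=O(q^9).
\end{equation}
The second statement holds because the products of two weight $4$ generators span the super symmetric square of $S$, which does not contain $E_2$.

\begin{lemma}\label{lem:char} For all $n\geq0$, we have $m_n^{\cA}=q^{d_n}m_n^{\cB}$.\end{lemma}

\begin{proof} Define $\beta_m$ and $\varphi_m$ by
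$$\frac1{(yz)_{\infty}(y/z)_{\infty}}=\sum_m\beta_m(y)z^m,\qquad (-yz)_{\infty}(-y/z)_{\infty}=\sum_m\varphi_m(y)z^m.$$
With $(q)_j=\prod_{i=1}^j(1-q^i)$, Euler's expansions give for $m\geq0$
$$\beta_m(y)=\sum_{j\geq0}\frac{y^{2j+m}}{(q)_j(q)_{j+m}},\qquad \varphi_m(q^{1/2}y)=q^{m^2/2}\sum_{j\geq0}\frac{q^{j^2+jm}y^{2j+m}}{(q)_j(q)_{j+m}}.$$
The limit $a,b\to0$ of Heine's transformation \cite[(III.3)]{GaR} now yields Hahn's relation
\begin{equation}\label{hahn}\varphi_m(q^{1/2}y)=q^{m^2/2}(y^2)_{\infty}\,\beta_m(y).\end{equation}
Replacing $(y,z)$ by $(q^{1/2}y,q^{\pm1/2}z)$ in the two generating functions, we also get
\begin{align}
q^{\pm m/2}\beta_m(q^{1/2}y)&=\beta_m(y)-y\beta_{m\mp1}(y),\label{shiftb}\\
q^{\pm m/2}\varphi_m(q^{1/2}y)&=\varphi_m(qy)+y\varphi_{m\pm1}(qy).\label{shiftf}
\end{align}

In case (G),
$$m_n^{\cA}=\frac{(\varphi_n-\varphi_{n+2})(q^4)}{(q^2)_{\infty}(q^6)_{\infty}},\qquad m_n^{\cB}=\frac{(\beta_n-\beta_{n+2})(q^{5/2})}{(q^2)_{\infty}}.$$
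Let $m=n+1$. Subtracting the two versions of \eqref{shiftf}, and those of \eqref{shiftb}, gives
\begin{align*}
q^3(\varphi_n-\varphi_{n+2})(q^4)&=(q^{-m/2}-q^{m/2})\varphi_m(q^{7/2}),\\
q^{5/2}(\beta_n-\beta_{n+2})(q^{5/2})&=(q^{-m/2}-q^{m/2})\beta_m(q^3).
\end{align*}
The claim follows from \eqref{hahn} at $y=q^3$, since $d_n=(m^2-1)/2$.

In case (F),
$$m_n^{\cA}=\frac{(\varphi_n-\varphi_{n+1})(q^4)}{(q^2)_{\infty}(q^4)_{\infty}(q^6)_{\infty}},\qquad m_n^{\cB}=\frac{(\beta_n-\beta_{n+1})(q^3)}{(q^2)_{\infty}(q^3)_{\infty}}.$$
By \eqref{hahn} at $y=q^{7/2}$ and \eqref{shiftb} at $y=q^3$,
\begin{align*}
(\varphi_n-\varphi_{n+1})(q^4)&=q^{d_n}(q^7)_{\infty}\big(q^{-n/2}\beta_n-q^{(n+1)/2}\beta_{n+1}\big)(q^{7/2})\\
&=q^{d_n}(q^7)_{\infty}(1+q^3)(\beta_n-\beta_{n+1})(q^3).
\end{align*}
It remains to note that $(1+q^3)(q^7)_{\infty}(q^3)_{\infty}=(q^4)_{\infty}(q^6)_{\infty}$.
\end{proof}

\section{Uniqueness of the $\cW$-superalgebras}\label{sect:unique}
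Let $\cU=V^{\kappa}(\ga)\otimes\Vir^c$. We denote its currents collectively by $J$, and the Virasoro field of the second factor by $L$. This section is devoted to the following result.

\begin{thm}\label{thm:unique} Let $\psi$ be generic, and let $\cV$ be a conformal extension of $\cU$ such that
\begin{enumerate}
\item $m_n^{\cV}=m_n^{\cA}$ for all $n$,
\item the bilinear form is nonzero on the top vectors of type $E_1$ and weight $4$.
\end{enumerate}
Then there is an isomorphism $\cV\cong\cA$ which is the identity on $\cU$.
\end{thm}

Since $\cA$ is simple, it satisfies the hypotheses itself. We will show that $\cV$ and $\cA$ have the same correlation functions.

By \eqref{lowweight}, the top vectors of type $E_1$ and weight $4$ form a single copy of $E_1$. They are primary for $J$ and $L$, with $L_0$-eigenvalue $h$. Their two-point function is nonzero and supersymmetric, and this fixes their parity. So we may denote them by $\Psi(v)$ for $v\in S$, normalized by
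$$\bra\Psi(v_1)(z_1)\Psi(v_2)(z_2)\ket=(v_1,v_2)\,z_{12}^{-8}.$$
Their three-point function is $\mu\,\tau(v_1,v_2,v_3)(z_{12}z_{13}z_{23})^{-4}$ for a scalar $\mu=\mu_{\cV}$. In case (F), $\tau$ is a fixed nonzero invariant trilinear form on $S$, which is unique up to scale. In case (G) there is no such form, and we put $\mu=0$.

Let $\cN$ be the $\cU$-submodule generated by $\one$ and $\Psi(S)$. By our choice of $\psi$,
$$\cN\cong\cU\oplus\big(M^{\kappa}(S)\otimes M(c,h)\big),$$
and the form is nondegenerate on $\cN$. Hence $\cV=\cN\oplus\cN^{\perp}$ as $\cU$-modules. By \eqref{lowweight}, $\cN^{\perp}$ begins in weight $6$, where it is one-dimensional. This line is therefore primary for $J$ and $L$, and invariant under $\ga$.

The $\cN$-component of $\Psi(v)_{(n)}\Psi(v')$ is determined by its pairings with $\cN$, which are computed by (C2) and (C3). Consequently, for $n\geq1$,
\begin{equation}\label{ope}
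\Psi(v)_{(n)}\Psi(v')=p_n(v,v')+\mu\,p_n'(v,v')+\delta_{n,1}(v,v')\,W.
\end{equation}
Here $p_n$ and $p'_n$ lie in the two summands of $\cN$ and do not depend on $\cV$, and $p_n'=0$ for $n\geq4$. This equation defines the vector $W\in\cN^{\perp}_6$, which could a priori be zero.

\begin{lemma}\label{lem:W} In $\cA$ we have $W\neq0$, and $J,L,\Psi,W$ freely generate $\cA$.\end{lemma}

\begin{proof} Let $W_0$ span $\cN_6^{\perp}$. Since $\cA$ is simple, $(W_0,W_0)\neq0$. The free generators of $\cA$ lie in $\cN\oplus\C W_0$. Hence $J,L,\Psi,W_0$ strongly generate $\cA$, and they do so freely by comparison of characters.

Suppose that $W=0$, so that $\bra W_0\Psi\Psi\ket=0$. By (C3), all vectors $\Psi(v)_{(n)}\Psi(v')$ are orthogonal to the $\cU$-module $\cU W_0$. In weights at most $7$, $\cA$ is the orthogonal sum of $\cN$ and $\cU W_0$. So these vectors lie in $\cN$ for all $n\geq0$. Thus $J,L,\Psi$ strongly generate a conformal subalgebra $\cA'$, with $\cA'_6=\cN_6$.

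It follows that $W_0$ is orthogonal to $\cA'$, and so every correlation function of $W_0$ with elements of $\cA'$ vanishes. In particular $(W_0)_{(n)}\Psi(v)$ is orthogonal to $\cA'$. It is also orthogonal to $\cU W_0$, by (C3) and because $S$ has no invariant linear form. For $n\geq0$ this vector has weight at most $9$, and in these weights $\cA'$ and $\cU W_0$ span $\cA$. Hence it is zero.

So $\Psi(v)$ commutes with $W_0$, and therefore with $(W_0)_{(9)}W_0$. The latter has weight $2$ and commutes with $J$, so it is a multiple of $L$. The multiple is nonzero, because
$$L_2\,(W_0)_{(9)}W_0=6\,(W_0)_{(11)}W_0\neq0.$$
This contradicts $L_0\Psi(v)=h\Psi(v)\neq0$.
\end{proof}

Let $D_r$ be the $r$-point function of $\Psi$ in $\cV$ minus that in $\cA$. It takes values in the invariant $r$-linear forms on $S$, and it is $O(z_i^{-8})$ in each variable.

\begin{lemma}\label{lem:four} We have $D_4=0$ and $\mu_{\cV}^2=\mu_{\cA}^2$.\end{lemma}

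\begin{proof} In case (G), \eqref{ope} and (C3) show that $D_4$ has at most double poles. As a function of $z_1$ it has at most six poles, counted with multiplicity, and it is $O(z_1^{-8})$. So it vanishes.

Consider case (F). Let $T_s=(v_1,v_2)(v_3,v_4)$, and let $T_t,T_u$ be its images under the transpositions $(23),(24)$, with the usual sign rule. Since $\sdim S=-1$, the tensors
$$T_0=T_s,\qquad T_1=T_t+T_u+2T_s,\qquad T_2=T_t-T_u$$
factor through the summands $E_0,E_1,E_2$ of $S\otimes S$ in their first two arguments. They form a basis of the invariant four-linear forms.

By \eqref{ope}, the poles of $D_4$ have order at most $4$. The coefficient of $z_{12}^{-4}$ is a nonzero constant times
\begin{equation}\label{leading}(\mu_{\cV}^2-\mu_{\cA}^2)\,(z_{23}z_{24}z_{34})^{-4}\,T_1.\end{equation}
Put $s=z_{12}z_{34}$, $t=z_{13}z_{42}$ and $u=z_{14}z_{23}$, so that $s+t+u=0$. By M\"obius covariance, $P=(stu)^4D_4$ is a homogeneous polynomial of degree $4$ in $s,t,u$. Permutations of the points permute $s,t,u$ up to a common sign. So supersymmetry forces
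$$P=p_sT_s+p_tT_t+p_uT_u,\qquad p_s=\alpha s^4+\beta s^2tu+\gamma t^2u^2,$$
where $\alpha,\beta,\gamma$ are constants, and $p_t,p_u$ are obtained by permuting $s,t,u$. At $s=0$ we have $P=t^4(\gamma T_s+\alpha T_t+\alpha T_u)$. Comparing with \eqref{leading} gives
\begin{equation}\label{cond1}\gamma=2\alpha.\end{equation}

Next we use the absence of top vectors of type $E_2$ in low weight. Place the four points at $(x,0,1,\infty)$, which amounts to $(s,t,u)=(-x,x-1,1)$. Expand the four-point function in $x$, using \eqref{decomp} for the intermediate states. By the affine Ward identities, a copy of $M^{\kappa}(E_n)$ whose top has weight $j$ contributes a multiple of $x^{j-8}\Phi_n(x)$. Here $n\in\{0,1,2\}$, and
$$\Phi_n(x)=\sum_{m\geq0}\Phi_{n,m}x^m,\qquad\Phi_{n,0}=T_n,$$
is the affine conformal block with its leading power removed. It depends only on $\kappa$. The Knizhnik-Zamolodchikov equation \cite{KZ} gives the recursion
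$$(m\kappa-\Omega_{12}+\omega_n)\Phi_{n,m}=-\Omega_{13}\sum_{i<m}\Phi_{n,i},$$
where the $\Omega_{ij}$ are the Casimir operators and $\Omega_{12}T_n=\omega_nT_n$. So for $m\geq1$, $\Phi_{n,m}$ is a rational function of $\kappa$ which vanishes at $\kappa=\infty$.

The series $\Phi_0,\Phi_1,\Phi_2$ form a basis over $\C[[x]]$, so we can write $P=\sum_ng_n(x)\Phi_n(x)$ uniquely. Since $m_2=O(q^9)$ in both algebras,
\begin{equation}\label{cond2}g_2(x)\equiv0\pmod{x^4}.\end{equation}
Now \eqref{cond1} and \eqref{cond2} are linear equations for $\alpha,\beta,\gamma$. Their coefficients are rational in $\kappa$ and regular at $\kappa=\infty$. At $\kappa=\infty$,
$$2g_2=p_t-p_u=s(t-u)\big((2\alpha+\beta)tu+(\gamma-\alpha)s^2\big),$$
so \eqref{cond2} says that $\beta=-2\alpha$ and $\gamma=\alpha$. Together with \eqref{cond1}, this forces $\alpha=\beta=\gamma=0$. The system therefore has rank $3$ for all but finitely many $\kappa$. Hence $D_4=0$, and the second claim follows from \eqref{leading}.
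\end{proof}

Replacing $\Psi$ by $-\Psi$ in $\cV$ if necessary, we now assume that $\mu_{\cV}=\mu_{\cA}$. Then \eqref{ope} is the same formula in both algebras.

\begin{lemma}\label{lem:five} We have $D_5=0$.\end{lemma}

\begin{proof} In case (G) there are no invariant five-linear forms. In case (F), \eqref{ope} and Lemma \ref{lem:four} show that $D_5$ has at most double poles. The product $T=D_5\prod_{i<j}z_{ij}^2$ is then a polynomial which is bounded in each variable. So it is a constant supersymmetric tensor.

By \eqref{ope}, only $W$ contributes to the double pole at $z_{12}=0$. Hence
$$T=(v_1,v_2)\,T'(v_3,v_4,v_5)$$
for some $T'$. By supersymmetry, $T$ vanishes whenever two of its arguments are orthogonal. Take a basis $e_0,e_+,e_-$ of $S$ with $e_0$ even and $e_{\pm}$ odd. Any three basis vectors, together with $e_+$ and $e_-$, include an orthogonal pair. Taking $v_1=e_+$ and $v_2=e_-$, we conclude that $T'=0$.
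\end{proof}

\begin{lemma}\label{lem:OPE} For $n\geq0$, the vectors $\Psi(v)_{(n)}\Psi(v')$ and $\Psi(v)_{(n)}W$ are given by the same normally ordered polynomials in $J,L,\Psi,W$ in $\cV$ as in $\cA$.\end{lemma}

\begin{proof} Consider the Poincar\'e-Birkhoff-Witt monomials in $J,L,\Psi,W$ of weight at most $9$. We use \eqref{ope} to eliminate $W$, so that it counts as two factors $\Psi$. Each monomial then involves at most two such factors.

By (C2), (C3) and Lemma \ref{lem:four}, these monomials have the same Gram matrix in both algebras. It is nondegenerate by Lemma \ref{lem:W} and the simplicity of $\cA$. Since $\cV$ and $\cA$ have the same character, the monomials form a basis of $\cV$ in weights at most $9$.

The vectors in the statement have weight at most $9$. Their pairings with the monomials involve at most five factors $\Psi$, so these pairings agree in the two algebras by Lemma \ref{lem:five}.
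\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}] Give $J$ and $L$ degree $0$, give $\Psi$ degree $4$, and give $W$ degree $7$. For reasons of weight, the polynomials in Lemma \ref{lem:OPE} have degree at most $7$ for $\Psi_{(n)}\Psi$, and at most $8$ for $\Psi_{(n)}W$. We show by induction on the total degree that all correlation functions of $J,L,\Psi,W$ agree in $\cV$ and $\cA$. By (C3), we may assume that only $\Psi$ and $W$ occur.

Suppose that some $\Psi$ occurs. As a function of its position, the correlation function vanishes at infinity, so it is determined by its polar parts. By Lemma \ref{lem:OPE} and (C2), these are given in both algebras by the same correlation functions of smaller degree.

It remains to treat $\bra W(z_1)\cdots W(z_n)\ket$, which has degree $7n$. Choose $v,v'$ with $(v,v')=1$. Let $F(y)$ be the difference between the values of
$$\bra\Psi(v)(y)\,\Psi(v')(z_1)\,W(z_2)\cdots W(z_n)\ket$$
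in the two algebras. For $j\geq2$, the polar part at $y=z_j$ involves correlation functions of degree at most $4+8+7(n-2)<7n$. So $F$ is regular there. At $y=z_1$, the terms $p_m$ and $p_m'$ in \eqref{ope} give correlation functions of degree at most $4+7(n-1)<7n$. So $F$ has at most a double pole at $y=z_1$, whose coefficient is the difference between the two values of $\bra W(z_1)\cdots W(z_n)\ket$. Since $F=O(y^{-8})$, we have $F=0$. This completes the induction.

Finally, let $\cV'\subset\cV$ be the subalgebra generated by $J,L,\Psi,W$. Suppose that a linear combination of words in their modes annihilates $\one$ in $\cV$. Then the corresponding vector of $\cA$ is orthogonal to all of $\cA$, and so it is zero. We thus obtain a surjective homomorphism $\cV'\to\cA$ which matches the generators. As $\cV$ and $\cA$ have the same character, $\cV'=\cV$ and this map is an isomorphism.
\end{proof}

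\section{Extensions of the coset and the duality}\label{sect:duality}
Write the decompositions \eqref{decomp} of our two algebras as
$$\cA=\bigoplus_{n\geq0}M^{\kappa}(E_n)\otimes\cC_n,\qquad\cB=\bigoplus_{n\geq0}M^{\kappa'}(E_n')\otimes\cD_n.$$
The cosets in Theorem \ref{thm:main} are $\cC_0$ and $\cD_0$. We will glue the spaces $\cD_n$ to the modules $M^{\kappa}(E_n)$, using two known results. The first is stated in this form in \cite[\S1.2]{CLII}.

\begin{thm}[\cite{CG,CGL}]\label{thm:kernel} Let $\kappa$ be generic. Suppose that $1/\kappa+1/\kappa^*=2$ in case {\rm (G)}, and that $1/(2\kappa)+2/\kappa^*=1$ in case {\rm (F)}. Then
$$\cK=\bigoplus_{n\geq0}M^{\kappa}(E_n)\otimes M^{\kappa^*}(E'_n)$$
is a simple vertex superalgebra, which is a conformal extension of $V^{\kappa}(\ga)\otimes V^{\kappa^*}(\sl_2)$.
\end{thm}

In case (G), $\cK$ is the simple large $N=4$ superconformal algebra of central charge $-6$. In case (F), it is the simple affine vertex superalgebra of $D(2,1;\alpha)$ at level one. By \eqref{levels}, we may take $\kappa^*=-\kappa'$.

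The diagonal $\sl_2$ currents on $\cB\otimes\cK$ then have level $-4$, so the relative semi-infinite complex is defined. It consists of the $\sl_2$-invariants in the tensor product of $\cB\otimes\cK$ with the algebra of ghosts $b^x,\partial c^x$. Its differential is the zero mode of a field, so its cohomology is a vertex superalgebra. The second result that we need is the following; see also \cite[\S1.2]{CLII}.

\begin{thm}[\cite{FGZ}]\label{thm:FGZ} For irrational $\kappa'$, the space
$$H^{{\rm rel},0}\big(\sl_2,M^{\kappa'}(E_n')\otimes M^{-\kappa'}(E'_m)\big)$$
is zero if $n\neq m$. If $n=m$ it is one-dimensional, spanned by the class of the invariant vector in $E_n'\otimes E_n'$.
\end{thm}

\begin{lemma}\label{lem:extension} The vertex superalgebra $\cV=H^{{\rm rel},0}(\sl_2,\cB\otimes\cK)$ is a conformal extension of $V^{\kappa}(\ga)\otimes\cD_0$, with
\begin{equation}\label{glued}\cV\cong\bigoplus_{n\geq0}M^{\kappa}(E_n)\otimes\cD_n.\end{equation}
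It satisfies the hypotheses of Theorem \ref{thm:unique}.
\end{lemma}

\begin{proof} The subalgebras $V^{\kappa}(\ga)\subset\cK$ and $\cD_0\subset\cB$ commute with the differential. So \eqref{glued} follows from Theorem \ref{thm:FGZ}, and $V^{\kappa}(\ga)\otimes\cD_0$ embeds as the summand $n=0$.

The conformal vector of the complex is the sum of that of $V^{\kappa}(\ga)\otimes\cD_0$ and a cocycle of weight $2$ in the complex of $V^{\kappa'}(\sl_2)\otimes V^{-\kappa'}(\sl_2)$. By Theorem \ref{thm:FGZ} this cocycle is exact, so the extension is conformal. By Lemma \ref{lem:c}, $\cV$ is a conformal extension of $\cU$.

Passing from $\cB$ to $\cV$ changes the weight of a top vector by $\Delta_n-\Delta'_n=d_n$. Lemma \ref{lem:char} therefore gives $m_n^{\cV}=q^{d_n}m_n^{\cB}=m_n^{\cA}$. In particular $\cV_0=\C\one$ and $\cV_1=\ga$, so the conventions of Section \ref{sect:VOA} apply.

For the second hypothesis, let $G_i$ be a basis of the top vectors of type $E'_1$ and weight $w$ in $\cB$. Let $K^i(v)$ be the vectors in $E_1\otimes E'_1\subset\cK$ corresponding to $v\in E_1$ and the dual basis. The cocycles $\sum_iG_i\otimes K^i(v)$ represent the top vectors of type $E_1$ and weight $w+d_1=4$ in $\cV$. Their pairing is, up to sign,
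$$\sum_{i,j}(G_i,G_j)\,\big(K^i(v),K^j(v')\big).$$
Since $\cB$ and $\cK$ are simple, both forms are nondegenerate on these spaces. They are also invariant, so the sum contracts the invariant form on $E_1'$ with its dual. The result is a nonzero multiple of the invariant form on $E_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:convolution}] By Lemma \ref{lem:extension} and Theorem \ref{thm:unique}, there is an isomorphism $\cV\cong\cA$ which is the identity on $V^{\kappa}(\ga)$. It identifies the commutants of this subalgebra, so $\cD_0\cong\cC_0$ as vertex algebras. By \eqref{glued}, it also identifies $\cD_n$ with $\cC_n$ as modules, up to parity, for every $n$.
\end{proof}

The same construction produces modules for the two $\cW$-superalgebras from modules for their purely even duals.

\begin{cor} Let $\psi$ be generic, and let $X$ be a $\cB$-module of the form $\bigoplus_nM^{\kappa'}(E_n')\otimes X_n$. Then the action of $V^{\kappa}(\ga)\otimes\cC_0$ on $\bigoplus_nM^{\kappa}(E_n)\otimes X_n$ extends to an action of $\cA$, functorially in $X$.\end{cor}

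\begin{proof} By Theorem \ref{thm:FGZ} this space is $H^{{\rm rel},0}(\sl_2,X\otimes\cK)$, which is a module over $H^{{\rm rel},0}(\sl_2,\cB\otimes\cK)\cong\cA$.\end{proof}

\begin{thebibliography}{CKLSS}

\bibitem[ACKL]{ACKL} T. Arakawa, T. Creutzig, K. Kawasetsu, and A. Linshaw, \textit{Orbifolds and cosets of minimal $\cW$-algebras}, Comm. Math. Phys. 355 (2017), 339-372.
\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig, and A. Linshaw, \textit{Cosets of Bershadsky-Polyakov algebras and rational $\cW$-algebras of type $A$}, Selecta Math. 23 (2017), 2369-2395.
\bibitem[BFT]{BFT} A. Braverman, M. Finkelberg, and R. Travkin, \textit{Orthosymplectic Satake equivalence, II}, arXiv:2207.03115.
\bibitem[CDS]{CDS} T. Creutzig, X. Dai, and B. Song, \textit{Feigin-Semikhatov duality at the critical level}, arXiv:2607.02155.
\bibitem[CG]{CG} T. Creutzig and D. Gaiotto, \textit{Vertex algebras for S-duality}, Comm. Math. Phys. 379 (2020), 785-845.
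\bibitem[CGL]{CGL} T. Creutzig, D. Gaiotto, and A. Linshaw, \textit{S-duality for the large $N=4$ superconformal algebra}, Comm. Math. Phys. 374 (2020), 1787-1808.
\bibitem[CGN]{CGN} T. Creutzig, N. Genra, and S. Nakatsuka, \textit{Duality of subregular $\cW$-algebras and principal $\cW$-superalgebras}, Adv. Math. 383 (2021), 107685.
\bibitem[CKLSS]{CKLSS} T. Creutzig, V. Kovalchuk, A. Linshaw, A. Song, and U. R. Suh, \textit{Universal $2$-parameter $\mathcal{N}=2$ supersymmetric $\cW_{\infty}$-algebra}, arXiv:2604.20750.
\bibitem[CLI]{CLI} T. Creutzig and A. Linshaw, \textit{Trialities of $\cW$-algebras}, Camb. J. Math. 10 (2022), 69-194.
\bibitem[CLII]{CLII} T. Creutzig and A. Linshaw, \textit{Trialities of orthosymplectic $\cW$-algebras}, Adv. Math. 409 (2022), 108678.
\bibitem[CLNS]{CLNS} T. Creutzig, A. Linshaw, S. Nakatsuka, and R. Sato, \textit{Duality via convolution of $\cW$-algebras}, arXiv:2203.01843.
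\bibitem[FF]{FF} B. Feigin and E. Frenkel, \textit{Duality in $\cW$-algebras}, Int. Math. Res. Notices 1991, no. 6, 75-82.
\bibitem[FS]{FS} B. Feigin and A. Semikhatov, \textit{The $\widehat{\sl}(2)\oplus\widehat{\sl}(2)/\widehat{\sl}(2)$ coset theory as a Hamiltonian reduction of $\widehat{D}(2|1;\alpha)$}, Nuclear Phys. B 610 (2001), 489-530.
\bibitem[FTY]{FTY} M. Finkelberg, R. Travkin, and R. Yang, \textit{Gaiotto conjecture for ${\rm Rep}_q(F(4))$}, preprint (2024).
\bibitem[FU]{FU} M. Finkelberg and I. Ukraintsev, \textit{Hyperspherical equivariant slices and basic classical Lie superalgebras}, preprint (2024).
\bibitem[FG]{FG} E. Frenkel and D. Gaiotto, \textit{Quantum Langlands dualities of boundary conditions, D-modules, and conformal blocks}, Commun. Number Theory Phys. 14 (2020), 199-313.
\bibitem[FGZ]{FGZ} I. Frenkel, H. Garland, and G. Zuckerman, \textit{Semi-infinite cohomology and string theory}, Proc. Nat. Acad. Sci. USA 83 (1986), 8442-8446.
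\bibitem[GR]{GR} D. Gaiotto and M. Rap\v{c}\'ak, \textit{Vertex algebras at the corner}, JHEP 01 (2019) 160.
\bibitem[GaR]{GaR} G. Gasper and M. Rahman, \textit{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.
\bibitem[Ge]{Ge} N. Genra, \textit{Screening operators for $\cW$-algebras}, Selecta Math. 23 (2017), 2157-2202.
\bibitem[KRW]{KRW} V. Kac, S.-S. Roan, and M. Wakimoto, \textit{Quantum reduction for affine superalgebras}, Comm. Math. Phys. 241 (2003), 307-342.
\bibitem[KW]{KW} V. Kac and M. Wakimoto, \textit{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400-458.
\bibitem[KZ]{KZ} V. Knizhnik and A. Zamolodchikov, \textit{Current algebra and Wess-Zumino model in two dimensions}, Nuclear Phys. B 247 (1984), 83-103.
\bibitem[Li]{Li} H. Li, \textit{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994), 279-297.
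\bibitem[Z]{Z} A. Zamolodchikov, \textit{Infinite additional symmetries in two-dimensional conformal quantum field theory}, Theoret. Math. Phys. 65 (1985), 1205-1213.

\end{thebibliography}
\end{document}
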